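\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\VFo}{\mathrm{VF}^{\omega}}
\newcommand{\VFe}{\mathrm{VF}^{\mathrm{ex}}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lie algebra generated by LNDs on flexible manifolds]{Lie algebra generated by locally nilpotent derivations on flexible affine manifolds}
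\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32M17, 14R20, 14F10, 17B66}

\begin{document}

\begin{abstract}
Let $X$ be a smooth flexible complex affine variety of dimension $n\ge2$. We show that the Lie algebra generated by the locally nilpotent derivations has finite codimension among the volume preserving vector fields (among all vector fields, if $K_X$ is not torsion) if and only if their kernels generate $\C[X]$, and we describe it in this case. The condition holds for all surfaces and all $\SL_2$-varieties, but fails for an example in each dimension $n\ge4$. We deduce that $X$ has the algebraic density property if it is a surface, as conjectured by \textsc{Andrist}, or if a connected reductive group of dimension at least two acts effectively on it.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Lie algebra $\LL(X)$ generated by the locally nilpotent derivations (LNDs) of an affine manifold $X$, that is, of a smooth irreducible complex affine variety. We always assume $n=\dim X\ge2$.

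For the Danielewski surfaces $D_p=\{xy=p(z)\}$, where $p$ has simple zeros, $\LL(D_p)$ was computed by \textsc{Kutzschebauch} and \textsc{Leuenberger} \cite{KL}. It has codimension $\deg p-2$ in the Lie algebra of volume preserving vector fields when $\deg p\ge2$. \textsc{Leuenberger} and \textsc{Regeta} \cite{LR} proved that it is simple, and \textsc{Andrist} \cite{Agen} studied finite generating sets. These works rely on the equation of $D_p$. We ask what remains true for an arbitrary flexible manifold.

\begin{definition}
$X$ is \emph{flexible} if the LNDs span each of its tangent spaces. The \emph{Derksen invariant} $\HD(X)$ is the subalgebra of $\C[X]$ generated by the kernels of all nonzero LNDs. $X$ has the \emph{algebraic density property} (ADP) if the complete algebraic vector fields generate the Lie algebra $\VF(X)$ of all algebraic vector fields. The \emph{algebraic volume density property} (AVDP) is the same condition for the fields that preserve a given volume form.
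\end{definition}

Let $X$ be flexible. If the canonical bundle $K_X$ is torsion, then a nowhere vanishing section $\omega$ of a power of $K_X$ is preserved by all LNDs. So $\LL(X)$ lies in the Lie algebra $\VFo(X)$ of fields preserving $\omega$. When $\omega$ is a volume form, the \emph{flux} of $\theta\in\VFo(X)$ is the class of $i_\theta\omega$ in $H^{n-1}(X,\C)$; for the general case see Section~\ref{sec:vf}. We put $\VF^0(X)=\VFo(X)$ if $K_X$ is torsion and $\VF^0(X)=\VF(X)$ otherwise. The central result is the following.

\begin{theorem*}[see Theorem \ref{main}]
Let $X$ be flexible. Then $\LL(X)$ has finite codimension in $\VF^0(X)$ if and only if $\HD(X)=\C[X]$. In that case:
\begin{enumerate}
\item if $K_X$ is not torsion, every algebraic vector field is a finite sum of LNDs;
\item if $K_X$ is torsion and $n\ge3$, a field in $\VFo(X)$ is a finite sum of LNDs if and only if its flux lies in the span of the fluxes of LNDs;
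\item if $K_X$ is torsion and $n=2$, then $\LL(X)=[\VFo(X),\VFo(X)]$.
\end{enumerate}
\end{theorem*}

By Proposition \ref{derksen} the condition $\HD(X)=\C[X]$ holds for every flexible surface, so $\LL(X)$ is determined for all of them. It also holds whenever $\SL_2$ acts nontrivially. For instance, every volume preserving field on $\SL_k(\C)$ is a finite sum of LNDs, because $H^{n-1}$ vanishes there. One might expect the condition to follow from flexibility alone. It does not.

\begin{theorem*}[see Theorem \ref{example}]
For every $n\ge4$ there is a flexible affine manifold $X_n$ of dimension $n$ with a volume form such that $\HD(X_n)\neq\C[X_n]$ and $\LL(X_n)$ has infinite codimension in $\VFo(X_n)$.
\end{theorem*}

The method applies equally to the Lie algebra generated by complete fields.

\begin{corollary*}[see Corollary \ref{adpcor}]
A flexible affine manifold has the ADP if it is a surface, or if it carries an effective action of a connected reductive group of dimension at least two.
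\end{corollary*}

For surfaces this settles the conjecture of \textsc{Andrist} \cite{Agiz} that every Gizatullin surface with transitive automorphism group has the ADP. Earlier results \cite{Ddg,AKP,Agiz} cover Danilov--Gizatullin surfaces, zigzags with four components and reduced degenerate fibres. In higher dimension the ADP was known for homogeneous spaces \cite{KKhom}, and for $X\times\C$ and $X\times\C^*$ with $X$ flexible \cite[Proposition 5.8]{HKR}. For $\SL_2$-varieties the closest work is \cite{ADFHK}, whose criterion requires a highest weight vector of weight $1$ or $2$ in $\C[X]$. It rests on the compatible pairs of \textsc{Kaliman} and \textsc{Kutzschebauch} \cite{KK} and on their extension to tuples. We need no compatibility condition.

From \cite{KK} we take the idea of finding one nonzero $\C[X]$-module in a Lie algebra and spreading it by automorphisms. What we add is a preliminary step. We find the image of a differential operator in the Lie algebra, and study the $\DD$-module of all such operators through its symbols. $\DD$-modules were used in a related way by \textsc{Etingof} and \textsc{Schedler} \cite{ES} to study coinvariants of Lie algebras of vector fields. Our examples $X_n$ are $\C^*$-quotients of trinomial varieties, as are the non-flexible examples of \textsc{Nikitina} \cite{N}.

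We do not know whether $\HD(X)=\C[X]$ for all flexible threefolds, and we have no general formula for the span of fluxes in (2). The question from \cite{AFKKZ} whether flexibility implies the AVDP also remains open. For $n\ge3$ and $\HD(X)=\C[X]$, Theorem \ref{adp} reduces it to the finite dimensional space $H^{n-1}(X,\C)$, and answers it positively when that space vanishes.

Section 2 collects facts on flexible manifolds and their Derksen invariant. Section 3 contains first the examples $X_n$, then the argument with differential operators, and finally the description of $\LL(X)$.

\section{Flexible Manifolds}

We write $A=\C[X]$, and omit $X$ from $\VF$, $\VFo$, $\LL$ and $\HD$. Let $G$ be the group generated by the flows of all LNDs.

We use the following standard facts on a nonzero LND $\nu$, see \cite{F}. Its kernel is factorially closed and has transcendence degree $n-1$. For $f\in\ker\nu$ the field $f\nu$ is an LND. There is $s\in A$ with $h=\nu(s)\in\ker\nu\setminus\{0\}$, and then $A[1/h]=(\ker\nu)[1/h][s]$.

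\subsection{Vector fields on a flexible manifold}\label{sec:vf}

The first lemma goes back to \cite{KL}.

\begin{lemma}\label{stable}
A linear subspace of $A$, $\VF$ or $\Lambda^2\VF$ is $G$-stable if and only if it is stable under the Lie derivatives along all LNDs. In particular $\LL$ is the linear span of the LNDs, and every Lie subalgebra of $\VF$ containing $\LL$ is $G$-stable.
\end{lemma}

\begin{proof}
The pull-back of a tensor by $\exp(t\nu)$ is a polynomial in $t$ with coefficients $L_\nu^k/k!$ applied to that tensor. This gives the first claim. The span of the LNDs is $G$-stable, hence closed under brackets.
\end{proof}

If $X$ is flexible, then $G$ is $k$-transitive on $X$ for every $k$ \cite[Theorem 0.1]{AFKKZ}. The description of the isotropy group below is also from \cite{AFKKZ}.

\begin{lemma}\label{isotropy}
Let $X$ be flexible. The image of the stabilizer $G_x$ in $\mathrm{GL}(T_xX)$ contains $\SL(T_xX)$. Hence $G$ is transitive on the nonzero covectors, and $A$, $\VF$, $\Omega^1(X)$ and $\Lambda^2\VF$ have no nonzero proper $G$-stable $A$-submodules.
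\end{lemma}

\begin{proof}
By transitivity we may take $x$ general. Choose LNDs $\nu_1,\dots,\nu_n$ forming a basis of $T_xX$, such that the differentials of $\ker\nu_i$ span the annihilator of $\nu_i(x)$. If $f\in\ker\nu_i$ vanishes at $x$, then $\exp(f\nu_i)$ fixes $x$ and has differential $\mathrm{id}+\nu_i(x)\otimes d_xf$. This produces all elementary matrices.

The quotient by a $G$-stable submodule has fibres of constant dimension, so the submodule is a subbundle. Its fibre is a subrepresentation of an irreducible representation of $\SL(T_xX)$.
\end{proof}

Let $X$ be flexible, and let $\omega$ be a nowhere vanishing section of $K_X^{\otimes m}$. Define $\dv\theta$ by $L_\theta\omega=m(\dv\theta)\omega$. Units of $A$ lie in every kernel and are therefore constant, so $\dv$ does not depend on $\omega$. LNDs have divergence zero, because $\exp(t\nu)^*\omega/\omega$ is a unit on $\C\times X$.

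Let $\tilde X$ be a connected component of the variety of $m$-th roots of $\omega$ in $K_X$. It is a finite \'etale Galois cover of $X$ with a volume form $\Omega$, which the deck transformations multiply by constants. For a bivector field $\beta$ define $\delta\beta$ by $i_{\delta\beta}\Omega=d\,i_\beta\Omega$, where $i_{\theta\wedge\eta}=i_\theta i_\eta$. This gives a $G$-equivariant map $\delta\colon\Lambda^2\VF\to\VFo$ on $X$. It commutes with $L_\theta$ for $\theta\in\VFo$ and satisfies
\begin{equation}\label{delta}
\delta(a\beta)=a\,\delta\beta+i_{da}\beta,\qquad\text{where } i_{da}(\theta\wedge\eta)=\theta(a)\eta-\eta(a)\theta .
\end{equation}

\begin{definition}
The fields in $\VFe=\delta(\Lambda^2\VF)$ are called \emph{exact}. The \emph{flux} of $\theta\in\VFo$ is its class in $\VFo/\VFe$.
\end{definition}

By Grothendieck's algebraic de Rham theorem and averaging over the deck group, $\theta\mapsto[i_\theta\Omega]$ embeds $\VFo/\VFe$ into the finite dimensional space $H^{n-1}(\tilde X,\C)$. For $m=1$ it is an isomorphism onto $H^{n-1}(X,\C)$.

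The next lemma recognizes a divergence by its formal properties.

\begin{lemma}\label{Div}
Let $X$ be flexible and let $\Dv\colon\VF\to A$ be a $G$-equivariant linear map with $\Dv(a\theta)=a\Dv\theta+\theta(a)$. Then $K_X$ is torsion and $\Dv=\dv$.
\end{lemma}

\begin{proof}
Equivariance gives $\Dv[\nu,\theta]=\nu(\Dv\theta)$ for every LND $\nu$. For $f\in\ker\nu$ we obtain
\[
f\nu(\Dv\theta)=\Dv[f\nu,\theta]=\Dv\big(f[\nu,\theta]-\theta(f)\nu\big)=f\nu(\Dv\theta)-\theta(f)\Dv\nu .
\]
Hence $\Dv\nu=0$ for all LNDs. The formula $\nabla_\theta=L_\theta-\Dv\theta$ defines a connection on $K_X$, and the natural lift of every LND to the total space of $K_X$ is horizontal.

By \cite[Propositions 1.3 and 1.5]{AFKKZ}, each $G$-orbit in the total space of a power of $K_X$ is locally closed, and is the image of a map
\[
(t_1,\dots,t_N)\mapsto\exp(t_1\nu_1)\cdots\exp(t_N\nu_N)\kappa .
\]
Take $\kappa\ne0$ in the fibre of $K_X$ over $x$. The partial derivatives of this map are values of lifts of LNDs, so they are horizontal and $\dim G\kappa\le n$. As $G\kappa\to X$ is equivariant and surjective, its fibres are finite. Thus $G_x$ acts on $\kappa$ through a finite group, say of order $m$. The orbit of $\kappa^{\otimes m}$ then maps bijectively, hence isomorphically, onto $X$. It is a nowhere vanishing section of $K_X^{\otimes m}$.

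Finally, $\Dv-\dv$ is $A$-linear and kills all LNDs, so it is zero.
\end{proof}

\subsection{The Derksen invariant}

The algebra $\HD$ is $G$-stable, hence $\LL$-stable. If $X$ is flexible, Lemma \ref{isotropy} shows that the differentials of its elements span every cotangent space.

\begin{lemma}\label{conductor}
Let $X$ be flexible. Then $\HD=A$ under each of the following assumptions:
\begin{enumerate}
\item[(a)] $\HD$ contains the image of a nonzero differential operator $Q\colon A\to A$;
\item[(b)] $A$ is finite over a finitely generated subalgebra of $\HD$.
\end{enumerate}
\end{lemma}

\begin{proof}
The largest ideal of $A$ contained in $\HD$ is $G$-stable, so it suffices to show that it is nonzero.

(a) For $r\in\HD$ the commutator $[Q,r]$ again has values in $\HD$. If $Q$ has order $k\ge1$, some such commutator has order exactly $k-1$, since the $dr$ span the cotangent spaces. By induction we reach multiplication by a nonzero function.

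(b) Here $\HD$ is finitely generated, and it separates points because $G$ is $2$-transitive. So $X\to\operatorname{Spec}\HD$ is finite and birational, and its conductor is nonzero.
\end{proof}

Part (2) of the following proposition is due to \textsc{Popov} \cite{P}.

\begin{proposition}\label{derksen}
Let $X$ be flexible. Then $\HD=A$ if {\rm(1)} $n=2$, or if {\rm(2)} $\SL_2$ acts nontrivially on $X$.
\end{proposition}

\begin{proof}
(2) The space $A$ is spanned by the translates of highest weight vectors, and each of these is killed by a nonzero LND.

(1) Take two LNDs that are independent at a general point. Their kernels are finitely generated by Zariski's theorem. Each is the ring of a smooth curve dominated by an orbit of the other LND. Hence the kernels are polynomial rings $\C[x]$ and $\C[y]$, and the general fibres of $x$ and $y$ are affine lines. By Lemma \ref{conductor}(b) it is enough to show that $(x,y)\colon X\to\C^2$ is proper.

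Choose a smooth projective completion of $X$ on which $x$ and $y$ extend to morphisms to $\PP^1$. Its boundary $B$ is a connected curve. A general fibre of $x$ has one point at infinity, so $x$ is nonconstant on exactly one component $H_x$ of $B$. Every connected component of the union of the remaining curves meets $H_x$, and $x$ is constant on it. Therefore $B_x=\{b\in B: x(b)\ne\infty\}$ is connected, and $x$ is locally constant on $B\setminus H_x$. Define $H_y$ and $B_y$ in the same way.

On a general fibre of $x$ the function $y$ is a nonconstant polynomial. Hence $y=\infty$ on $H_x$, and likewise $x=\infty$ on $H_y$. The connected set $B_y$ thus misses $H_x$, so $x$ is constant on it. Since $B_y$ meets $H_y$, this constant is $\infty$. So $x$ or $y$ is infinite at every point of $B$, which proves properness.
\end{proof}

\section{Lie Combinations of LNDs}

\subsection{The Lie algebra generated by LNDs can have infinite codimension}

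Fix $n\ge4$. Put $\varepsilon_1=\varepsilon_2=-1$ and $\varepsilon_i=1$ for $3\le i\le n$. Put $m_2=n-2$ and $m_i=2$ for $i\ne2$. Thus all $m_i\ge2$ and $\sum\varepsilon_i(m_i-1)=0$. Consider
\[
Y=\{x_i^{m_i}y_i=z-i,\quad i=1,\dots,n\}\subset\C^{2n+1}.
\]
Let $\C^*$ act with weight $\varepsilon_i$ on $x_i$, weight $-m_i\varepsilon_i$ on $y_i$ and weight $0$ on $z$. Let $X_n=Y/\!/\C^*$.

\begin{theorem}\label{example}
$X_n$ is a flexible affine manifold of dimension $n$ with a volume form. We have $\HD(X_n)\ne\C[X_n]$, and $\LL(X_n)\cap\VFe(X_n)$ has infinite codimension in $\VFe(X_n)$.
\end{theorem}

\begin{proof}
\emph{Smoothness and volume form.} At most one $x_i$ vanishes at a point of $Y$. So $Y$ is covered by the open sets
\[
Y_i=\{x_j\ne0\text{ for all }j\ne i\}\cong\C^2\times(\C^*)^{n-1},
\]
with coordinates $x_i$, $y_i$ and $x_j$ for $j\neq i$. Hence $Y$ is smooth and irreducible and the action is free. So $Y\to X_n$ is a principal $\C^*$-bundle over an affine manifold of dimension $n$.

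The form $dz\wedge dx_1\wedge\dots\wedge dx_n/\prod_jx_j^{m_j}$ equals $dy_i\wedge dx_1\wedge\dots\wedge dx_n/\prod_{j\ne i}x_j^{m_j}$ on $Y_i$. It is therefore a volume form on $Y$, of weight $\sum\varepsilon_j(1-m_j)=0$. Its contraction with the generator of the action descends to a volume form $\omega$ on $X_n$.

\emph{Flexibility.} Both signs occur among the $\varepsilon_j$ with $j\ne i$. Thus $Y_i=\{\mu_i\ne0\}$ for an invariant monomial $\mu_i$ in these $x_j$. Multiply the coordinate fields $\partial/\partial x_i$ and $\partial/\partial y_i$ of $Y_i$ by Laurent monomials in the same $x_j$ to make them invariant, and then by a high power of $\mu_i$. We obtain invariant LNDs of $Y$, which descend to $X_n$.

On $Y^\circ=\bigcap Y_i$, in the coordinates $z,x_1,\dots,x_n$, they are nowhere vanishing multiples of $\partial_{x_i}+m_ix_i^{m_i-1}y_i\partial_z$ and $\partial_z$. So they span all tangent spaces of $Y^\circ$. The flow of the first field moves every point of $Y_i$ into $Y^\circ$. Hence $X_n$ is flexible.

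\emph{Kernels.} Grade $\C[Y]$ by $\Z^n$, giving $x_i$, $y_i$, $z$ the weights $e_i$, $-m_ie_i$, $0$. Then $A=\C[X_n]$ is the sum of the components $A_k$ with $\sum\varepsilon_ik_i=0$. Give $A_k$ the degree $-\sum k_i$. We claim:
\begin{equation}\label{claim}
\text{no nonzero LND kills a nonzero }f\in A_k\text{ of positive degree.}
\end{equation}
Indeed, $k_1+k_2$ and $k_3+\dots+k_n$ are then equal and negative. So $k_i<0$ and $k_j<0$ for some $i\ne j$, and $y_iy_j$ divides $f$ in $\C[Y]$. A general orbit of an LND killing $f$ is a nonconstant polynomial curve on which $f$ is a nonzero constant, and on which no $z-l$ with $1\le l\le n$ vanishes identically. Lift it to a polynomial curve in $Y$; this is possible since $\C^*$-bundles over $\C$ are trivial.

Along the lift $y_i$ and $y_j$ are nonzero constants, and
\[
y_ix_i^{m_i}-y_jx_j^{m_j}=j-i\ne0 .
\]
So the polynomials $x_i,x_j$ are coprime, and if one is nonconstant then so is the other. Differentiation shows that $x_i$ divides $x_j'$ and $x_j$ divides $x_i'$, which is impossible for nonconstant polynomials. Hence $x_i$, $x_j$ and $z$ are constant. Every $x_l^{m_l}y_l$ is now a nonzero constant, so the curve is constant. This contradiction proves \eqref{claim}.

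Order $\Z^n$ totally, compatibly with addition and refining the degree, and denote top components by a bar. If $\nu$ is a nonzero LND and $f\in\ker\nu$, then $\bar\nu$ is a nonzero LND and $\bar\nu(\bar f)=0$. By \eqref{claim}, $\HD$ lies in the part of $A$ of degree $\le0$. In particular it does not contain $a=y_1y_3$, which has degree $4$.

\emph{Codimension.} Every LND $\nu$ has degree $\le0$. Otherwise the last nonzero term of $a,\bar\nu(a),\bar\nu^2(a),\dots$ would contradict \eqref{claim}. So all elements of $\LL$ have degree $\le0$. Choose a homogeneous bivector field $\beta$ with $i_{da}\beta\ne0$. As $\omega$ is homogeneous, $\delta$ preserves weights. By \eqref{delta},
\[
\delta(a^k\beta)=a^{k-1}(a\,\delta\beta+k\,i_{da}\beta)
\]
is homogeneous of degree $4k+\deg\beta$, and it is nonzero for all but at most one $k$.
\end{proof}

\subsection{Differential operators with values in a Lie algebra}

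In this subsection $X$ is flexible and $\g$ is a Lie algebra with $\LL\subset\g\subset\VF$. Let $\DD$ be the ring of differential operators on $A$. The differential operators $A\to\VF$ form the right $\DD$-module $\VF\otimes_A\DD$.

\begin{definition}
$J(\g)$ is the set of differential operators $P\colon A\to\VF$ with $P(A)\subset\g$.
\end{definition}

This is a right $\DD$-submodule. It is $G$-stable by Lemma \ref{stable}, and it is stable under $P\mapsto\ad\theta\circ P$ for $\theta\in\g$. We first give a condition under which it is nonzero.

\begin{lemma}\label{nonzero}
Suppose that $A$ is generated by functions $f$ for which there is a field $\theta\ne0$ with $\C[f]\theta\subset\g$. Then $J(\g)\ne0$.
\end{lemma}

\begin{proof}
Choose nonconstant generators $f_1,\dots,f_k$ of this kind, with fields $\theta_1,\dots,\theta_k$. By induction on $j$ we construct a nonzero linear map $\Phi\colon\C[t_1,\dots,t_j]\to\g$ of the form
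\begin{equation}\label{form}
\Phi(b)=\sum_\alpha(\partial^\alpha b)(f_1,\dots,f_j)\,\eta_\alpha\qquad(\text{finite sum},\ \eta_\alpha\in\VF).
\end{equation}
For $j=0$ send $1$ to a nonzero LND.

Let $\Phi$ be given for $j-1$. By the chain rule, the maps $\ad\nu_1\circ\dots\circ\ad\nu_r\circ\Phi$ with LNDs $\nu_i$ have the same form, and their values lie in $\g$. These values span a nonzero $G$-stable subspace, which generates the $A$-module $\VF$ by Lemma \ref{isotropy}. Replacing $\Phi$ by one of these maps, we may assume $\Phi(b_0)(f_j)\ne0$ for some $b_0$. For $b\in\C[t_1,\dots,t_{j-1}]$ and $q\in\C[t_j]$ put
\[
\Psi(qb)=[q(f_j)\theta_j,\Phi(b)]=q(f_j)[\theta_j,\Phi(b)]-q'(f_j)\,\Phi(b)(f_j)\,\theta_j .
\]
This map has the form \eqref{form} and takes values in $\g$. It is nonzero because $\Psi(t_jb_0)-f_j\Psi(b_0)=-\Phi(b_0)(f_j)\theta_j$.

Now take $\Phi$ for $j=k$, involving derivatives of order at most $N$. Let $\pi\colon R=\C[t_1,\dots,t_k]\to A$ be the surjection $t_i\mapsto f_i$, with kernel $I$. For $c\in R$ define the commutator $[\Phi,c](b)=\Phi(cb)-\pi(c)\Phi(b)$. By the Leibniz rule all $(N+1)$-fold commutators vanish. In particular $\Phi$ factors through $R/I^{N+1}$.

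Since $A$ is smooth, there is an algebra homomorphism $s\colon A\to R/I^{N+1}$ with $\pi s=\mathrm{id}$. Choose $b$ with $\Phi(b)\ne0$ and put $P(a)=\Phi(b\,s(a))$. The commutator of $P$ with $a'\in A$ is obtained in the same way from $[\Phi,c]$, where $c$ lifts $s(a')$. Hence $P$ is a differential operator of order at most $N$. Its values lie in $\g$ and $P(1)\ne0$.
\end{proof}

The next lemma produces $A$-modules. The identity in part (a) is of the type used in \cite{KK}.

\begin{lemma}\label{module}
Let $\nu\ne0$ be an LND and let $V\subset\ker\nu$ be a subspace of finite codimension.
\begin{enumerate}
\item[(a)] If $[V\nu,\VF]\subset\g$, then $\g=\VF$.
\item[(b)] If $K_X$ is torsion and $[V\nu,\VFe]\subset\g$, then $\g\supset\VFe$ for $n\ge3$, and $\g\supset[\VFo,\VFe]$ for $n=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonconstant $g\in\ker\nu$. As $\ker\nu$ has infinite dimension, there is $f\ne0$ with $f,fg\in V$. Put $w=f\nu$.

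(a) For all $\theta\in\VF$ we have $[w,g\theta]-[gw,\theta]=\theta(g)w$. So $\g$ contains a nonzero $A$-module. The largest $A$-module in $\g$ is $G$-stable, hence equal to $\VF$.

(b) Let $\mathfrak b=\{\beta\in\Lambda^2\VF:\delta\beta\in\g\}$. It is $G$-stable and contains $L_w\beta$ and $L_{gw}\beta$ for every $\beta$. A computation on $\beta=\theta\wedge\eta$ gives
\[
L_w(g\beta)-L_{gw}\beta=w\wedge i_{dg}\beta .
\]
The right side is $A$-linear in $\beta$. At a general point $i_{dg}\beta$ runs through the hyperplane $\ker dg$, so for $n\ge3$ it is not always parallel to $w$. Then $\mathfrak b$ contains a nonzero $A$-module, and $\mathfrak b=\Lambda^2\VF$ by Lemma \ref{isotropy}.

For $n=2$ put $N_\theta\beta=L_\theta\beta+2(\dv\theta)\beta$. On a surface $L_{a\theta}\beta=aL_\theta\beta-\theta(a)\beta$, whence $N_{a\theta}\beta=N_\theta(a\beta)$. The fields $\theta$ with $N_\theta(\Lambda^2\VF)\subset\mathfrak b$ therefore form a $G$-stable $A$-module. It contains $w$, so it is $\VF$. For $\theta\in\VFo$ this gives $[\theta,\delta\beta]=\delta N_\theta\beta\in\g$.
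\end{proof}

We now turn to symbols. An operator $P\colon A\to\VF$ of order $\le k$ has a symbol $\sigma_k(P)(x,\xi)\in T_xX$, homogeneous of degree $k$ in $\xi\in T_x^*X$. Let $S=\gr\DD=\C[T^*X]$. For a $G$-stable right submodule $M\subset\VF\otimes_A\DD$, the symbols form a $G$-stable $S$-submodule $\gr M$ of $\VF\otimes_AS$. By Lemma \ref{isotropy}, the complement of the zero section of $T^*X$ is homogeneous. Over it, $\gr M$ is therefore the sheaf of sections of a subbundle $\Sigma(M)$ of the pull-back of $TX$.

The fibre of $\Sigma(M)$ at $(x,\xi)$ is stable under all transvections $u\mapsto u+\alpha(u)\eta$ with $\xi(\eta)=\alpha(\eta)=0$, since they fix $\xi$. Hence it is $0$, $\ker\xi$ or $T_xX$. It is $0$ only if $M=0$.

\begin{lemma}\label{finite}
Let $M\supset J=J(\g)$ be a $G$-stable right submodule with $\Sigma(M)=\Sigma(J)$, which is stable under $P\mapsto\ad\nu\circ P$ for all LNDs $\nu$. Then for every LND $\nu$ the subspace
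\[
V=\{f\in\ker\nu:\ [f\nu,P(A)]\subset\g\text{ for all }P\in M\}
\]
has finite codimension in $\ker\nu$.
\end{lemma}

\begin{proof}
The finitely generated $S$-module $\gr M/\gr J$ is supported on the zero section, so it is finitely generated over $A$. Hence the same holds for $Q=M/J$.

A $\DD$-module that is finitely generated over $A$ is locally free \cite[Theorem 1.4.10]{HTT}. This applies to $Q$ and to the cokernel of any $\DD$-endomorphism $\phi$ of $Q$. If $\phi$ vanishes on one fibre of $Q$, its cokernel has the same rank as $Q$, so $\phi=0$. Thus $\mathrm{End}_{\DD}(Q)$ has finite dimension.

Composition with $\ad(f\nu)$ induces a $\DD$-endomorphism of $Q$ which depends linearly on $f$, and $V$ is the kernel of this linear map.
\end{proof}

\begin{proposition}\label{key}
If $J(\g)\ne0$, then one of the following holds.
\begin{enumerate}
\item[(I)] $\g=\VF$.
\item[(II)] $K_X$ is torsion and all fields in $\g$ have constant divergence. Moreover $\g\supset\VFe$ if $n\ge3$, and $\g\supset[\VFo,\VFe]$ if $n=2$.
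\end{enumerate}
\end{proposition}

\begin{proof}
Write $J=J(\g)$. If the fibres of $\Sigma(J)$ are the full tangent spaces, apply Lemma \ref{finite} to $M=\VF\otimes_A\DD$. Lemma \ref{module}(a) then gives (I). From now on the fibre at $(x,\xi)$ is $\ker\xi$.

\emph{Step 1: $K_X$ is torsion.} Let $U\subset X$ be an affine open set with a volume form, and let $\dv_U$ be its divergence. Let $P\in J$ have order $\le k$. The symbol of order $k+1$ of $\dv_U\circ P$ is $\xi(\sigma_k(P))=0$, so $\dv_U\circ P$ has order $\le k$. Applying this also with $k-1$ in place of $k$, we see that
\[
\sigma_k(P)\longmapsto\sigma_k(\dv_U\circ P)
\]
is a well defined $S$-linear map $\gr J\to\C[T^*U]$ preserving degrees. It is thus given by a regular function $\tau(x,\xi,\eta)$ on
\[
\{(x,\xi,\eta):\ x\in U,\ \xi\ne0,\ \xi(\eta)=0\},
\]
which is linear in $\eta$ and invariant under scaling of $\xi$.

For fixed $x$ and $\eta\ne0$ the function $\tau$ is regular on the projective space of covectors killing $\eta$, hence independent of $\xi$. So $\tau$ is a regular function on $TU$ minus the zero section, homogeneous of degree one. Since $n\ge2$, it extends over the zero section and is a $1$-form $\alpha_U$. The operator $\Dv=\dv_U-\alpha_U$ satisfies $\Dv(a\theta)=a\Dv\theta+\theta(a)$ and
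\begin{equation}\label{drop}
\operatorname{ord}(\Dv\circ P)\le k-1\quad\text{for all }P\in J\text{ of order}\le k .
\end{equation}
Two operators with these properties differ by a $1$-form that vanishes on every hyperplane $\ker\xi$, so they agree. The local operators therefore glue to a global one, which is $G$-equivariant. By Lemma \ref{Div}, $K_X$ is torsion and $\Dv=\dv$.

\emph{Step 2: divergences are constant.} Let $\theta\in\g$ and $h=\dv\theta$, and let $P\in J$ have order $\le k$. Then $P'=\ad\theta\circ P-P\circ\theta$ lies in $J$ and has order $\le k$. From $\dv[\theta,\eta]=\theta(\dv\eta)-\eta(h)$ we get
\[
\dv\circ P'=[\theta,\dv\circ P]-dh\circ P .
\]
By \eqref{drop}, both $\dv\circ P'$ and $[\theta,\dv\circ P]$ have order $\le k-1$. Hence $dh(\sigma_k(P))=0$. So $dh$ vanishes on every $\ker\xi$, and $h$ is constant.

\emph{Step 3: the inclusions.} For $P\in J$ the operator $\dv\circ P$ has constant values. A differential operator with finite dimensional image is zero: its commutators with functions also have finite dimensional image, and a nonzero operator of order zero does not. Thus $J$ is contained in $M=\{P:\dv\circ P=0\}$.

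The symbols of $M$ lie in $\ker\xi$, so $\Sigma(M)=\Sigma(J)$ and Lemma \ref{finite} applies to $M$. Since $M$ contains the operators $a\mapsto\delta(a\beta)$, we get $[V\nu,\VFe]\subset\g$. Lemma \ref{module}(b) finishes the proof.
\end{proof}

\subsection{Description of the Lie algebra generated by LNDs}

Before treating $\LL$ itself we draw the consequences for complete fields. An \emph{overshear} is a field $s\nu$, where $\nu$ is an LND and $\nu^2(s)=0$. It is complete, since $s$ is an affine function of the parameter on each orbit of $\nu$.

\begin{theorem}\label{adp}
Let $X$ be flexible.
\begin{enumerate}
\item If $A$ is generated by first integrals of nonzero complete algebraic vector fields, then $X$ has the ADP.
\item If $\HD=A$, then the overshears generate the Lie algebra $\VF$.
\item If $\HD=A$, $n\ge3$ and $X$ has a volume form, then $X$ has the AVDP if and only if the fluxes of complete volume preserving algebraic fields span $H^{n-1}(X,\C)$.
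\end{enumerate}
\end{theorem}

\begin{proof}
Let $\g$ be generated by the complete fields in (1), by the overshears in (2), and by the complete volume preserving fields in (3). If $\theta$ is complete and $\theta(f)=0$, then all fields in $\C[f]\theta$ are complete, and they are LNDs if $\theta$ is one. So $J(\g)\ne0$ in each case by Lemma \ref{nonzero}.

Suppose that $K_X$ is torsion. Take an LND $\nu$ and $s$ with $\nu(s)\ne0=\nu^2(s)$. For a suitable $f\in\ker\nu$ the overshear $fs\nu$ has nonconstant divergence $f\nu(s)$. This excludes alternative (II) of Proposition \ref{key} in (1) and (2).

In (3) alternative (I) is impossible, so $\VFe\subset\g$. The bracket of $\theta,\eta\in\VFo$ is $\delta(\theta\wedge\eta)$ and has zero flux. Hence $\g/\VFe$ is spanned by the fluxes of the generators.
\end{proof}

\begin{corollary}\label{adpcor}
A flexible affine manifold has the ADP if it is a surface, or if a connected reductive group of dimension at least two acts effectively on it. Every Gizatullin surface with transitive automorphism group has the ADP.
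\end{corollary}

\begin{proof}
For surfaces and for noncommutative groups use Proposition \ref{derksen}. For a torus of dimension at least two, $A$ is spanned by weight vectors, and each of them is killed by a nonzero element of the Lie algebra of the torus.

The surface $\C\times\C^*$ is a known case, see \cite[Proposition 5.8]{HKR}. On any other Gizatullin surface $G$ has an open orbit \cite{Giz}. All automorphisms preserve this orbit, since they normalize $G$. If they act transitively, the surface is therefore smooth and flexible.
\end{proof}

\begin{remark}
The manifold $X_n$ carries an effective action of a torus of dimension $n-1$, so it has the ADP. However, its overshears $s\nu$ all have degree $\le0$. Indeed, if $\bar\nu(\bar s)=0$, then $\deg s\le0$ by \eqref{claim}, and $\deg\nu\le0$. Otherwise $\deg s+\deg\nu=\deg\nu(s)\le0$. So the hypothesis in Theorem \ref{adp}(2) cannot be dropped: flexibility does not imply the algebraic overshear density property of \cite{AK}.
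\end{remark}

For the equality in the surface case we need two known results.
\begin{itemize}
\item A smooth affine surface with trivial canonical bundle, on which only constants are killed by all LNDs, is isomorphic to some $D_p$ (\cite{BML}, see also \cite{Dai}).
\item $D_p$ is simply connected. If $\nu$ is an LND of $D_p$ and $i_\nu\Omega=dh$ for its volume form $\Omega$, then $h$ is a linear combination of $1$, of monomials $x^iz^j$ and $y^iz^j$ with $i\ge1$, and of a derivative $(pq)'$ with $q\in\C[z]$ \cite{KL}.
\end{itemize}

\begin{theorem}\label{main}
Let $X$ be a flexible affine manifold of dimension $n\ge2$. Then $\LL$ has finite codimension in $\VF^0$ if and only if $\HD=A$. In that case:
\begin{enumerate}
\item if $K_X$ is not torsion, then $\LL=\VF$;
\item if $K_X$ is torsion and $n\ge3$, then $\LL$ contains all exact fields, and it consists of the fields in $\VFo$ whose flux lies in the span of the fluxes of LNDs;
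\item if $K_X$ is torsion and $n=2$, then $\LL=[\VFo,\VFo]$.
\end{enumerate}
Every element of $\LL$ is a finite sum of LNDs.
\end{theorem}

\begin{proof}
The last sentence is Lemma \ref{stable}. Assume $\HD=A$. By Lemma \ref{nonzero}, Proposition \ref{key} applies to $\g=\LL$. If $K_X$ is not torsion, it gives (1). If $K_X$ is torsion, then $\LL\subset\VFo\ne\VF$, so alternative (II) holds. For $n\ge3$ this proves (2), and the codimension is finite because $\VFo/\VFe$ has finite dimension.

Let $K_X$ be torsion and $n=2$. Additive group actions lift to the finite \'etale cover $\tilde X$. So $\tilde X$ is flexible with trivial canonical bundle, and $\tilde X\cong D_p$. Since $H^1(\tilde X,\C)=0$, we have $\VFo=\VFe$. Thus (II) gives $[\VFo,\VFo]\subset\LL$.

Let $\beta_0$ be the bivector field on $\tilde X$ with $i_{\beta_0}\Omega=1$. Every $\theta\in\VFo$ is of the form $\delta(h\beta_0)$, where $h\beta_0$ is invariant under the deck group and $i_\theta\Omega=dh$. Suppose that $h=c+\dv\eta$ for a constant $c$ and a field $\eta$ on $\tilde X$. Write $\eta=\sum a_i\nu_i$, where the $\nu_i$ are lifts of LNDs of $X$. Then $h=c+\sum\nu_i(a_i)$. Since $\delta\beta_0=0$,
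\[
\theta=\sum_i\delta\big(L_{\nu_i}(a_i\beta_0)\big)=\sum_i[\nu_i,\delta(a_i\beta_0)] .
\]
Averaging over the deck group shows that $\theta\in[\VFo,\VFo]$.

The divergences on $\tilde X$ have codimension $\dim H^2(\tilde X,\C)$ in $\C[\tilde X]$. Hence $[\VFo,\VFo]$ has finite codimension in $\VFo$. Furthermore, the field $\zeta=p'(z)\partial_y+x\partial_z$ on $D_p$ satisfies $\dv(a\zeta)=\zeta(a)$, and
\[
(j+1)x^iz^j=\zeta(x^{i-1}z^{j+1})\quad(i\ge1),\qquad (pq)'=\zeta\big(y\,q(z)\big).
\]
By symmetry the monomials $y^iz^j$ with $i\geq 1$ are divergences as well. So when $\theta$ is an LND, $h$ has the form $c+\dv\eta$ by the result quoted from \cite{KL}. This gives $\LL\subset[\VFo,\VFo]$ and proves (3).

Conversely, assume that $\LL$ has finite codimension in $\VF^0$. By Proposition \ref{derksen} we may suppose $n\ge3$. Fix an LND $\nu\ne0$. The Lie algebra $\LL$ acts on the finite dimensional space $\VF^0/\LL$, so the $f\in\ker\nu$ with $[f\nu,\VF^0]\subset\LL$ form a subspace of finite codimension. By Lemma \ref{module}, either $\LL=\VF$ or $\LL\supset\VFe$.

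In both cases there is a nonzero $P\in J(\LL)$, of the form $a\mapsto a\theta$ or $a\mapsto\delta(a\beta)$. The differentials of $\HD$ span the cotangent spaces, so for some $r\in\HD$ the differential operator $a\mapsto P(a)(r)$ is nonzero. Its values lie in $\HD$, because $\HD$ is $\LL$-stable. Lemma \ref{conductor}(a) gives $\HD=A$.
\end{proof}

\end{document}
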